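\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hgl}{H_{\mathrm{gl}}}
\newcommand{\Hloc}{H_{\mathrm{loc}}}
\DeclareMathOperator{\ocap}{cap}
\DeclareMathOperator{\dist}{dist}

\title{Entropy and Its Variational Principle\\
for $\sigma$-Compact Metrizable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caldas and Patr\~ao proved that every continuous map $T$ of a locally compact separable metrizable space satisfies
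\[
\sup_\mu h_\mu(T)=h(T)=\inf_d h_d(T)=\inf_d h^d(T).
\]
Here $h(T)$ is the entropy of admissible covers, $d$ runs over the compatible distances, $h_d$ is the Bowen entropy, and $h^d$ counts the orbits of the whole space. We prove these equalities for a continuous map of any $\sigma$-compact metrizable space, unless $h^d(T)$ is infinite for every $d$. For a homeomorphism we prove the first two, unless $h_d(T)$ is infinite for every $d$. Nothing is assumed about dimension or periodic points.

We also show that the infinite alternative occurs, that the infima need not be attained, and that both results fail on Polish spaces. As an application, a zero-dimensional analytic space satisfies the variational principle for all its continuous maps exactly when it is $\sigma$-compact.
\end{abstract}

\section{Introduction}

This paper is about the variational principle for a continuous map $T\colon X\to X$ of a metrizable space which is a countable union of compact sets, but need not be locally compact.

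On a compact metric space, the entropy of Adler, Konheim and McAndrew \cite{akm} and that of Bowen and Dinaburg \cite{bowen,dinaburg} both equal the supremum of the Kolmogorov--Sinai entropies (see \cite{walters}). Without compactness, the Bowen entropy $h_d(T)$ depends on the distance $d$. Handel, Kitchens and Rudolph \cite{hkr} compared its infimum with $\sup_\mu h_\mu(T)$ for homeomorphisms. They obtained equality in the locally compact case and showed that it can fail in general. Patr\~ao \cite{patrao} introduced a topological entropy $h(T)$ for proper maps of locally compact spaces. Caldas and Patr\~ao \cite{cp} removed properness: for every continuous map of a locally compact separable metrizable space,
\begin{equation}\label{eq:vp}
\sup_\mu h_\mu(T)=h(T)=\inf_d h_d(T)=\inf_d h^d(T),
\end{equation}
and any distance coming from the one-point compactification attains the infima. The $d$-entropy $h^d(T)$ is also the entropy of a compactification of the system, when $d$ is totally bounded \cite{hnp}.

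Our main result, Theorem \ref{th:main}, says that on a $\sigma$-compact metrizable space
\begin{align*}
\inf_d h^d(T)&\in\bigl\{\sup_\mu h_\mu(T),\ \infty\bigr\}
&&\text{for every continuous map,}\\
\inf_d h_d(T)&\in\bigl\{\sup_\mu h_\mu(T),\ \infty\bigr\}
&&\text{for every homeomorphism.}
\end{align*}
Thus, when $\sup_\mu h_\mu(T)$ is finite, a single distance of finite $d$-entropy is necessary and sufficient for \eqref{eq:vp}. The value $\infty$ cannot be excluded, the infima cannot be replaced by minima, and $\sigma$-compactness cannot be replaced by complete metrizability. We have not been able to decide whether the second line also holds for every non-invertible map.

There is no longer a canonical distance, so one has to be built. An orbit which stays near a compact set for a positive fraction of the time imitates an invariant measure on $X$. This gives bump functions whose entropy is correct at one prescribed scale. The main work is to perturb them so that almost no entropy appears at finer scales.

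That step belongs to the circle of ideas on lowering entropy begun by Shub and Weiss \cite{sw} and Lindenstrauss \cite{l95,l99}. From \cite{l99} we take the use of markers to produce a real-valued clock along orbits. For compact systems, separation of points by factors of small entropy has recently been characterized through metric mean dimension (see the account in \cite{towers}), and we claim no novelty for statements of that kind. Here countably many functions must generate the topology of $X$ under a single sharp entropy bound. Moreover, finiteness of $h_d(T)$ gives no uniform bound on the orbits of the whole space, so the second line above requires a separate, non-compact construction.

Section \ref{sec:prelim} fixes the notation and prepares the tools. Section \ref{sec:vp} proves the main theorem. Section \ref{sec:app} contains the examples and the application to zero-dimensional spaces.

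\section{Preliminaries}\label{sec:prelim}

In this section and the next, $X$ is non-empty, $\sigma$-compact and metrizable, and $T\colon X\to X$ is continuous. All distances are compatible with the topology. We put $\bar h=\sup_\mu h_\mu(T)$, the supremum being over invariant Borel probabilities, with $\bar h=0$ if there is none. The symbol $\|\cdot\|$ denotes the supremum norm.

\subsection{Entropies}

Let $d$ be a pseudometric and $d_n(x,y)=\max_{0\le j<n}d(T^jx,T^jy)$. For $A\subset X$, let $\cN_A(d,n,s)$ be the least number of sets of $d_n$-diameter at most $s$ which cover $A$. We call these sets \emph{cells}. Define
\[
H_A(d,s)=\limsup_{n\to\infty}\frac1n\log\cN_A(d,n,s),
\]
\[
\Hgl(d,s)=H_X(d,s),\qquad
\Hloc(d,s)=\sup_{x\in X}\ \inf_{V\ni x\text{ open}}H_V(d,s).
\]
The same notation is used for a map $f\colon X\to\R^k$, through the pseudometric $\|f(x)-f(y)\|$. The sequence $(f(T^jx))_{0\le j<n}$ is the \emph{$f$-word} of $x$ of length $n$.

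For a distance $d$, the \emph{$d$-entropy} and the \emph{Bowen entropy} are
\[
h^d(T)=\sup_{s>0}\Hgl(d,s),\qquad
h_d(T)=\sup_{s>0,\ K\text{ compact}}H_K(d,s).
\]
The \emph{topological entropy} $h(T)$ is the supremum of the entropies of those open covers which have a member with compact complement. We use the following result of Caldas and Patr\~ao \cite[Sections 2 and 3]{cp}. Note that every Borel probability on our $X$ is Radon.

\begin{lemma}\label{le:easy}
For a continuous map of any metric space, $h(T)\le h_d(T)\le h^d(T)$, and $h_\mu(T)\le h(T)$ for every invariant Radon probability $\mu$.
\end{lemma}

\begin{lemma}\label{le:local}
For every distance $d$, we have $h_d(T)=\sup_{s>0}\Hloc(d,s)$.
\end{lemma}

\begin{proof}
Finite subcovers give $H_K(d,s)\le\Hloc(d,s)$ for compact $K$. Conversely, suppose $H_V(d,2s)>b$ for all neighbourhoods $V$ of $x$. Then there are $n_i\to\infty$ and finite sets $E_i$ in the ball of radius $1/i$ about $x$, with at least $e^{bn_i}$ points at mutual $d_{n_i}$-distance greater than $s$. The set $K=\{x\}\cup\bigcup_iE_i$ is compact, and $H_K(d,s)\ge b$.
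\end{proof}

We treat two cases in parallel. In the \emph{global case}, $H_*$ means $\Hgl$. In the \emph{local case}, $T$ is a homeomorphism and $H_*$ means $\Hloc$.

\begin{definition}
A distance $d$ is \emph{thin} if
\[
\liminf_{s\to0}\frac{H_*(d,s)}{\log(1/s)}=0.
\]
A map $X\to\R^k$ is \emph{regular} for $d$ if it is Lipschitz for $\max_{j\in J}d(T^jx,T^jy)$, for some finite set $J$ of times. Negative times are allowed in the local case.
\end{definition}

In the global case, thinness is the vanishing of the lower metric mean dimension of \cite{lw}. Regularity is preserved by Lipschitz operations and by composition with $T$, and with $T^{-1}$ in the local case. If $f$ is regular, then for some constant $C$ and all $s$,
\begin{equation}\label{eq:regular}
H_*(f,s)\le H_*(d,s/C).
\end{equation}

\subsection{Counting Words}

To prove $H_A(g,s)\le c$, we attach to each $x\in A$ and each large $m$ a \emph{record}, so that points with equal records have $g$-words of length $m$ within $s$ of each other. The record must take at most $e^{cm+o(m)}$ values, and we then say that it has \emph{cost} $c$. The costs of the parts of a record add up.

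For $0<\gamma\le1$, the number of ways to mark at most $\gamma m$ out of $m$ times, each with one of $q$ symbols, is at most
\begin{equation}\label{eq:marks}
(eq/\gamma)^{\gamma m}.
\end{equation}
For fixed $q$, the cost of such marks tends to $0$ with $\gamma$.

\begin{lemma}\label{le:slow}
Let $m\ge R$. The words $u\in[0,1]^m$ with $u_{j+1}\ge u_j-1/R$ for all $j$ are covered by $\exp(3m/\sqrt{Rs})$ sets of diameter at most $s$. The same holds for the condition $u_{j+1}\le u_j+1/R$.
\end{lemma}

\begin{proof}
The integers $\lfloor(u_j+j/R)/s\rfloor$ form a non-decreasing sequence between $0$ and $q=\lfloor2m/(Rs)\rfloor$. There are $\binom{m+q}{q}=\sum_i\binom mi\binom qi\le e^{2\sqrt{mq}}$ such sequences. For the second assertion, consider $1-u$.
\end{proof}

\subsection{Orbits Near a Compact Set}

The \emph{capacity} of a set $A$ is
\[
\ocap(A)=\lim_{m\to\infty}\frac1m\sup_x\#\{0\le j<m:T^jx\in A\}.
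\]
In a compact system, a closed set of capacity $c$ has measure at least $c$ for some invariant probability, namely a limit of empirical measures.

\begin{lemma}\label{le:blocks}
Let $K\subset V\subset X$, with $K$ compact and $V$ open. Let $F\colon X\to[0,1]^k$ be continuous, $b>\bar h$, $s,\beta>0$ and $n_0\ge1$. There are an open set $U$ with $K\subset U\subset V$, an integer $n_1$, and sets $B_n\subset T^{-n}V$ for $n_0\le n\le n_1$, such that
\[
\cN_{B_n}(F,n,s)\le e^{bn},\qquad
\ocap\Bigl(U\setminus\bigcup_nB_n\Bigr)<\beta.
\]
\end{lemma}

\begin{proof}
Take an embedding $\iota$ of $X$ in the Hilbert cube and identify $x$ with $((F,\iota)(T^jx))_{j\ge0}$. On the closure $Z$ of $X$, the shift $S$ extends $T$, and $F$ extends continuously. Write $V=X\cap V'$ with $V'$ open in $Z$.

We use a standard universal coding argument. Let $\mathcal P$ be a finite Borel partition of $Z$ on whose atoms $F$ oscillates by at most $s/3$. Let $\nu$ be a convex combination, with positive weights, of all the Markov measures on $\mathcal P^\N$ of finite order with uniform initial law and positive rational transition probabilities. Call a $\mathcal P$-name of length $n$ \emph{likely} if its $\nu$-measure is at least $e^{-bn}$. Let $B'_n$ consist of the points of $S^{-n}V'$ whose $F$-word of length $n$ is at distance less than $s/3$ from that of a point with a likely name. This set is open, and $\cN_{B'_n}(F,n,s)\le e^{bn}$.

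Let $\mu$ be ergodic on $Z$ with $\mu(K)>0$. The set $\bigcup_{j\ge0}S^jK\subset X$ is Borel and forward invariant, so it has full measure. Hence $h_\mu(S)\le\bar h<b$. Approximate the conditional probabilities of $\mu$ of a high order by positive rational ones. The ergodic theorem then shows that almost every point has likely names of all large lengths. Almost every point also visits $K$ infinitely often. So $\mu(\bigcup_{n\ge n_0}B'_n)=1$.

Consequently, the compact sets
\[
\{z:\dist(z,K)\le1/l\}\setminus\bigcup_{n_0\le n\le l}B'_n
\]
decrease, as $l\to\infty$, to a set which is null for all invariant measures. By compactness of the space of invariant measures, their capacities tend to $0$. Take $n_1=l$ large, $B_n=X\cap B'_n$ and $U=\{x\in V:\dist(x,K)<1/l\}$.
\end{proof}

The sets $B_n$ are used to \emph{parse} an orbit. Scan the times $j=0,1,\dots$. If $T^jx\in B_n$ for some $n$, declare $[j,j+n)$ a \emph{block} and continue from $j+n$. Otherwise continue from $j+1$. Every gap which follows a block begins in $V$. Every visit to $U$ outside the blocks is a visit to $U\setminus\bigcup_nB_n$.

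\subsection{Staircases}

A \emph{correction} is an operation on words which overwrites some prescribed entries with prescribed values. The point of the next lemma is that $\delta$ does not depend on $\delta'$.

\begin{lemma}\label{le:stairs}
Given $k\ge1$ and $b,\eps,\eta>0$, there is $\delta\in(0,\eps]$ with the following property. Let $f\colon X\to[0,1]^k$ be regular for a thin distance, with $H_*(f,\delta)<b$, and let $\delta'>0$. Then there exist
\begin{itemize}
\item maps $Q_i\colon[0,1]^k\to[0,1]^k$, $i\in\Z$, within $\eps$ of the identity and with a common Lipschitz constant $\Lambda\ge1$;
\item open sets $A_1\subset A_2\subset\cdots$ covering $X$, and eventually equal to $X$ in the global case;
\item for each $n$, a list of at most $e^{\eta n}$ corrections,
\end{itemize}
such that the following holds. If $x\in A_n$, $i\in\Z$, and $y\in([0,1]^k)^n$ is within $\delta$ of the $f$-word of $x$, then some correction in the list turns $(Q_{i+j}(y_j))_{j<n}$ into a word within $\delta'$ of $(Q_{i+j}(f(T^jx)))_{j<n}$.
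\end{lemma}

\begin{proof}
Fix an integer $p\ge2/\eps$. Choose $\alpha\in(0,1)$ so that \eqref{eq:marks}, with $\gamma=\alpha$ and $q=(p+1)^k$, is at most $e^{\eta m/2}$. Choose $\delta\le1/p$ with
\[
2e^{b+1}(6kp\delta)^\alpha\le1/8.
\]
Given $f$ and $\delta'$, choose $\beta$ as we chose $\alpha$, now for $q=\lceil1/\delta'\rceil^k$. By thinness and \eqref{eq:regular}, there is $s\le\delta$ with
\[
2e^{H_*(f,s)+2}(6kps)^\beta\le1/8.
\]
Cover $X$ by open sets $V_1,V_2,\dots$ such that $\cN_{V_i}(f,n,\delta)\le e^{bn}$ and $\cN_{V_i}(f,n,s)\le e^{(H_*(f,s)+1)n}$ for all $n$ beyond some $l_i$. In the global case take $V_i=X$. Let $A_n$ be the union of the $V_i$ with $i\le n$ and $l_i\le n$.

Say that $v\in[0,1]^k$ is \emph{$r$-close} to $t\in[0,1/p]$ if some coordinate of $v$ is at distance less than $r$ from $t+\Z/p$. For uniformly distributed $t$, this has probability at most $2kpr$. Call $(t_0,\dots,t_{n-1})$ \emph{bad} if, for some $x\in A_n$, the point $f(T^jx)$ is $2\delta$-close to $t_j$ for at least $\alpha n$ indices, or $2s$-close to $t_j$ for at least $\beta n$ indices. The bad words form an open set. A union bound over cells and sets of indices shows that its probability is at most $2\cdot8^{-n}\le4^{-n}$.

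There is a sequence $(t_i)_{i\in\Z}$ without bad subwords, by a familiar argument on forbidden words (compare \cite{miller}). Indeed, let $p_m$ be the probability that a word of length $m$ has no bad subword. Inductively,
\[
p_{m+1}\ge p_m-\sum_{n=1}^{m+1}4^{-n}p_{m+1-n}
\ge p_m\Bigl(1-\sum_{n\ge1}4^{-n}2^{n-1}\Bigr)=\frac{p_m}2.
\]
So every $p_m$ is positive, and compactness gives the sequence.

Let $q_i(v)$ be $\lceil p(v-t_i)\rceil/p$ truncated to $[0,1]$. Let $Q_i$ act on each coordinate by $v\mapsto\frac1{2s}\int_{-s}^sq_i(v+u)\,du$. This map is $(1/s)$-Lipschitz and within $2/p$ of the identity. If $v$ is not $2\delta$-close to $t_i$, then $Q_i(v)=Q_i(v')$ whenever $\|v-v'\|\le\delta$. If $v$ is not $2s$-close to $t_i$, then $Q_i(v)\in\{0,1/p,\dots,1\}^k$. It is therefore enough to overwrite at most $\alpha n$ entries by points of this finite set, and at most $\beta n$ entries by points of a $\delta'$-net.
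\end{proof}

\subsection{Markers}

This subsection is needed only in the global case. We look for a set of small capacity such that the orbits avoiding it have little entropy. It will consist of the near-maxima of a random function, and the difficulty is to rule out many ties.

Give $\R^n=\R^{\Z/n}$ the Euclidean norm $|w|^2=\frac1n\sum w_i^2$, for which the characters are orthonormal. Let $\Sigma_{n,\lambda}$ be the set of $w\in\R^n$ with $|w|\le1$ and at most $\lambda n$ non-zero Fourier coefficients.

\begin{lemma}\label{le:ties}
Let $Z\subset[0,1]^\N$ be closed and forward invariant under the shift $S$. Suppose that the coordinate $\pi(z)=z_0$ satisfies $\liminf_{s\to0}H_Z(\pi,s)/\log(1/s)=0$. Given $\lambda,\gamma\in(0,1/2)$, there are $n$ and an open set $O\subset Z$ with $\ocap(O)\le\gamma$ and the following property. If $Y\subset Z\setminus O$ is compact and $SY=Y$, then
\[
\dist\bigl((z_0,\dots,z_{n-1}),\Sigma_{n,\lambda}\bigr)<4\lambda
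\quad\text{for all }z\in Y.
\]
\end{lemma}

\begin{proof}
Let $n$ be large, $\Sigma=\Sigma_{n,\lambda}$ and $l=\lfloor\lambda^2n/2\rfloor$. For a word $y$, write $y^{(j)}=(y_j,\dots,y_{j+n-1})$.

\medskip\noindent
\emph{Claim 1. Let $y\in[0,1]^{2n}$ and $J\subset\{0,\dots,2l\}$. Suppose $\dist(y^{(j_0)},\Sigma)\ge3\lambda$ for some $j_0\in J$. Then one can list more than $\lambda^3\#J$ of the vectors $y^{(j)}$, $j\in J$, so that each is at distance at least $\lambda$ from the span of the preceding ones.}

Put $w=y^{(j_0)}$, and let $w_j$ be its cyclic shift by $j-j_0$. Then $w_j$ and $y^{(j)}$ differ in at most $2l$ entries, so $|w_j-y^{(j)}|\le\lambda$. Let $P$ be the orthogonal projection onto the frequencies $\nu$ with $|\hat w(\nu)|^2\le1/(\lambda n)$. Since $w-Pw\in\Sigma$, we have $|Pw_j|=|Pw|\ge3\lambda$. For a unit vector $v$, Parseval's identity gives
\[
\sum_{j\in J}\langle Pw_j,v\rangle^2
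\le n\sum_\nu|\widehat{Pw}(\nu)|^2|\hat v(\nu)|^2\le1/\lambda.
\]
Let $E$ be a subspace of dimension at most $\lambda^3\#J$. Summing over an orthonormal basis of $PE$, we find $j\in J$ such that the projection of $Pw_j$ on $PE$ has norm at most $\lambda$. Then $\dist(w_j,E)\ge\dist(Pw_j,PE)\ge2\lambda$, and so $\dist(y^{(j)},E)\ge\lambda$. Repeating this choice proves the claim.

\medskip
For $a\in\R^n$, define
\[
\xi(w)=n^{-1/2}\sum_ia_iw_i,\qquad
u(w)=\dist(w,\Sigma)+\lambda\dist(\xi(w),\Z).
\]

\noindent
\emph{Claim 2. For some $n$ and $a$, there are no $z\in Z$ and $v\ge4\lambda$ such that $u(z^{(j)})=v$ for more than $\gamma l$ indices $j\in\{0,\dots,2l\}$.}

Take the $a_i$ to be independent standard Gaussian variables. Let $\mathcal G$ be the event that, for every $2n$-th root of unity $\omega$, the real and imaginary parts of $\sum_ia_i\omega^i$ have modulus at most $\sqrt n$. \v Sid\'ak's inequality \cite{sidak} says that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Thus $\mathbb P(\mathcal G)\ge2^{-4n}$. (This way of using the inequality goes back to Gluskin \cite{gluskin}.) On $\mathcal G$, Parseval's identity on $\Z/2n$ gives
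\begin{equation}\label{eq:conv}
\sum_{j=0}^{2l}|\xi(y^{(j)})-\xi(z^{(j)})|^2\le4n\max_{i<2n}|y_i-z_i|^2.
\end{equation}

Let $s\le\lambda/2$. Fix a set of $\cN_Z(\pi,2n,s)$ words which is $s$-dense among the words of length $2n$ of $Z$. Suppose that $a\in\mathcal G$ and that $z,v$ violate the claim. Take $y$ in the fixed set within $s$ of the initial word of $z$, and $v'\in s\Z\cap[0,2]$ within $s$ of $v$. By \eqref{eq:conv} and Chebyshev's inequality, there is a set $J$ of at least $\gamma l/2$ indices such that
\begin{equation}\label{eq:ties}
|u(y^{(j)})-v'|\le Cs,\qquad \dist(y^{(j)},\Sigma)\ge3\lambda
\qquad(j\in J).
\end{equation}
The constant $C$ depends only on $\lambda$ and $\gamma$.

Now fix $y$, $v'$ and $J$, and expose the variables $\xi(y^{(j)})$ along the list given by Claim 1. Conditionally on the earlier ones, each is Gaussian with standard deviation at least $\lambda$. Its density modulo $1$ is therefore at most $1+1/\lambda$. So the first condition in \eqref{eq:ties} has conditional probability at most $8Cs/\lambda^2$ each time. Put $c=\gamma\lambda^5/8$. For small $s$ and large $n$, the probability that $a$ is in $\mathcal G$ and violates the claim is at most
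\[
\cN_Z(\pi,2n,s)\cdot\frac3s\cdot2^n\cdot(8Cs/\lambda^2)^{cn}.
\]
By hypothesis we can choose $s$ with $2H_Z(\pi,s)+c\log(8Cs/\lambda^2)<-5\log2$. For large $n$ the bound is then less than $2^{-4n}$, which proves the claim.

\medskip
Define the open set
\[
O=\bigl\{z:\#\{0\le j\le2l:u(z^{(j)})\ge u(z^{(l)})\}\le\gamma l\bigr\}.
\]
Among the times $i\in\{0,\dots,l\}$ with $S^iz\in O$, consider one which minimizes $u(z^{(i+l)})$. The definition of $O$, applied at that time, shows that there are at most $\gamma l$ such times. Hence $\ocap(O)\le\gamma$.

Finally, let $Y\neq\emptyset$ be as in the statement, and let $v$ be the maximum of $u(z^{(0)})$ over $Y$. As $S^lY=Y$, some $z\in Y$ has $u(z^{(l)})=v$. Since $z\notin O$, more than $\gamma l$ of the values $u(z^{(j)})$, $0\le j\le 2l$, equal $v$. Claim 2 gives $v<4\lambda$.
\end{proof}

\begin{proposition}\label{pr:markers}
In the global case, let $f\colon X\to[0,1]^k$ be regular for a thin distance, and let $\sigma,\eta,\gamma\in(0,1)$. There are a regular $\rho\colon X\to[0,1]$ with $\ocap\{\rho>0\}<\gamma$, and integers $N,\ell\ge1$, such that
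\[
W=\{x:\rho(T^jx)<1\text{ for }0\le j<N\}
\]
satisfies $\cN_W(f,\ell,\sigma)\le e^{\eta\ell}$.
\end{proposition}

\begin{proof}
The set $\Sigma_{n,\lambda}$ is a union of at most $(e/\lambda)^{\lambda n}$ Euclidean balls. Each of them has a $\lambda$-net with at most $(3/\lambda)^{\lambda n}$ points. A word within $5\lambda$ of a net point differs from it by more than $\sigma/4$ in at most $(20\lambda/\sigma)^2n$ entries. By \eqref{eq:marks}, we can fix $\lambda$ so that, for every $n$, the words of $[0,1]^n$ within $4\lambda$ of $\Sigma_{n,\lambda}$ are covered by $e^{\eta n/(3k)}$ sets of $\|\cdot\|$-diameter at most $\sigma/2$.

Let $Z$ be the closure of $\{(f(T^jx))_{j\ge0}:x\in X\}$, with the shift $S$. Apply Lemma \ref{le:ties} to each of its $k$ scalar projections, with $\gamma/(2k)$ in place of $\gamma$. Let $O\subset Z$ be the union of the preimages of the resulting open sets. Let $Y$ be the compact set of points which never visit $O$, and $Y_\infty=\bigcap_jS^jY$. Then $SY_\infty=Y_\infty$, so the words of $Y_\infty$ have growth rate at most $\eta/3$ at scale $\sigma/2$.

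For some $\ell_0$, the words of $Y_\infty$ of length $\ell_0$ are thus covered by $e^{\eta\ell_0/2}$ open sets of diameter at most $\sigma$. These also cover the words of $S^jY$ for all large $j$. By concatenation, for some $\ell$ the words of $Y$ of length $\ell$ are covered by $e^{\eta\ell}$ open sets of diameter at most $\sigma$. They define an open neighbourhood $\Omega$ of $Y$.

Each point of $Z\setminus\Omega$ visits $O$. By compactness, there are $N$ and a compact $D\subset O$ such that each of these points visits $D$ before time $N$. Take for $\rho$ a Lipschitz function of finitely many coordinates which is $1$ on $D$ and vanishes outside $O$, and pull it back to $X$. Then $W$ is mapped into $\Omega$.
\end{proof}

\section{Variational Principle}\label{sec:vp}

We can now state the main theorem. Two more constructions precede its proof: one adds a function at a fixed scale, and the other passes to a finer scale.

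\begin{theorem}\label{th:main}
Let $T$ be a continuous map of a $\sigma$-compact metrizable space.
\begin{enumerate}
\item[(A)] If $h^d(T)<\infty$ for some distance $d$, then
\[
\sup_\mu h_\mu(T)=h(T)=\inf_dh_d(T)=\inf_dh^d(T).
\]
\item[(B)] If $T$ is a homeomorphism and $h_d(T)<\infty$ for some distance $d$, then
\[
\sup_\mu h_\mu(T)=h(T)=\inf_dh_d(T).
\]
\end{enumerate}
Instead of a distance of finite entropy, it suffices to have a thin one, in the global sense for (A) and in the local sense for (B).
\end{theorem}

\begin{lemma}\label{le:bump}
Fix a distance. Let $G\colon X\to[0,1]^k$ be continuous, with $k\ge0$, and let $b>\max\{\bar h,H_*(G,\delta)\}$. Let $W$ be an open neighbourhood of a compact set $K$. There is a regular $f\colon X\to[0,1]$, equal to $1$ on $K$ and to $0$ outside $W$, such that $H_*((G,f),\delta)<b$.
\end{lemma}

\begin{proof}
Take $b_0<b$ satisfying the same hypothesis as $b$. There are an open $V\supset K$ and $C\ge1$ with $\cN_V(G,n,\delta)\le Ce^{b_0n}$ for all $n$. Let $F\colon X\to[0,1]$ be Lipschitz, equal to $1$ on $K$ and to $0$ outside $W$. Choose $R$ large, and afterwards $n_0$ large and $\beta$ small. Apply Lemma \ref{le:blocks} to $(G,F)$, with rate $b_0$ and scale $\delta$. Let $\psi\colon X\to[0,1]$ be Lipschitz, equal to $1$ on $K$ and to $0$ outside the resulting set $U$. Put
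\[
\chi(x)=\max_{0\le j<R}\bigl(\psi(T^jx)-j/R\bigr),\qquad f=\min\{F,\chi\}.
\]

Let $A$ be a set with $H_A(G,\delta)<b_0$. We can take $A=X$ in the global case, and a neighbourhood of any given point in the local case. For $x\in A$, parse the orbit up to time $m$ and record:
\begin{enumerate}
\item the endpoints of the blocks;
\item a $\delta$-cell of $(G,F)$ on each block and a $\delta$-cell of $G$ on each gap;
\item a $\delta$-cell for the word of $\chi$;
\item the times outside the blocks at which $\chi>0$, and an interval of length $\delta$ containing the value of $f$ at each of them.
\end{enumerate}
Points with equal records have $(G,f)$-words within $\delta$. There are at most $1+m/n_0$ blocks, so item 2 costs at most $b_0+(\log C)/n_0$. As $\chi\circ T\le\chi+1/R$, item 3 costs at most $3/\sqrt{R\delta}$. A time in item 4 precedes, by less than $R$, the start of a block, a visit to $U\setminus\bigcup_nB_n$, or the time $m$. For large $m$ there are at most $R(m/n_0+\beta m+2)$ such times. By \eqref{eq:marks}, the parameters can be chosen, independently of $A$, to make the total cost less than $b$.
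\end{proof}

\begin{proposition}\label{pr:refine}
Let $k\ge1$, $b>\bar h$ and $\eps,\eta\in(0,1/2)$, and take $\delta$ from Lemma \ref{le:stairs}. Let $f\colon X\to[0,1]^k$ be regular for a thin distance $d$, with $H_*(f,\delta)<b$. For every $\delta'>0$ there is $g\colon X\to[0,1]^k$, regular for some thin distance, such that
\[
\|g-f\|\le\eps,\qquad H_*(g,4\delta')\le b+9\eta.
\]
\end{proposition}

In both cases we take $Q_i$, $\Lambda$ and $A_n$ from Lemma \ref{le:stairs}, and we put $\sigma=\min\{\delta,\delta'/\Lambda\}$. We need a continuous clock to decide which $Q_i$ is applied to $f(x)$.

\begin{proof}[Proof in the global case]
Choose $L$ with $A_L=X$. Put $P_i=Q_{i\bmod L}$, and define $P_c$ for real $c$ by linear interpolation. Then $\|P_c-P_{c'}\|\le|c-c'|$. Take $\rho,N,\ell,W$ from Proposition \ref{pr:markers}, with $\gamma$ small. The maps
\[
c(x)=\max_{0\le j<N}\bigl(N\rho(T^jx)-j\bigr),\qquad g(x)=P_{c(x)}(f(x))
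\]
are regular for $d$, and $\|g-f\|\le\eps$. If $c(x)=0$, then $x\in W$. If $c(x)>0$ and $\rho(x)=0$, then $c(Tx)=c(x)+1$.

Write $c_j=c(T^jx)$. Call $j<m$ a \emph{break} if $j=0$, or $\rho(T^{j-1}x)>0$, or $c_{j-1}=0<c_j$. Two breaks of the third kind are separated by one of the second kind. So there are at most $2\gamma m+2$ breaks when $m$ is large. On the run from one break to the next, either $c_j$ vanishes throughout or it increases by $1$ at each step. Record the following.
\begin{enumerate}
\item A $\delta$-cell for the word of $f$, at cost $b$. We fix a word $y$ in each cell.
\item The breaks and, at each of them, whether $c_j=0$, and the value of $c_j$ modulo $L$ rounded down to a multiple of $1/\lceil1/\delta'\rceil$.
\item Corrections for the increasing runs. On such a run the word of $g$ is a fixed convex combination of two words $(P_{i+j}f(T^jx))_j$, with consecutive values of $i$. For each of the two, record a correction on every complete period of the index $i+j$. This costs $2\eta$. At most $4L$ times per run are left over, and at these we record the value of $g$ up to $\delta'$.
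\item Cells for the times with $c_j=0$. Cover these times, from left to right, by disjoint intervals of length $\ell$ which begin at such times. On each interval record a $\sigma$-cell of $f$. This costs $\eta$.
\end{enumerate}
Points with equal records have $g$-words within $4\delta'$. The breaks and the left-over times are marked with alphabets which do not depend on $\gamma$. By \eqref{eq:marks}, they cost less than $\eta$ if $\gamma$ is small enough.
\end{proof}

\begin{proof}[Proof in the local case]
Here the clock will measure the time since a visit to a neighbourhood of a compact set. A single clock of unbounded range could destroy thinness. We use instead a sequence of clocks of increasing range, arranged so that each one is reset only while it is not in use.

\medskip\noindent\emph{Step 1: the neighbourhoods.}
Let $M\ge6$ be a large even integer and $N_r=M^{2^r}$ for $r\ge0$. Write $X$ as the union of an infinite sequence of non-empty compact sets. We spread this sequence out by inserting empty sets, and call the result $K_1,K_2,\dots$. The indices are chosen inductively: each new compact set gets an index $i$ so large that $K_i\subset A_{N_i}$ and that a requirement stated in Step 5 is met. If $K_i$ is empty, all the sets below with index $i$ are empty.

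For $K_i\ne\emptyset$, choose an open $V_i\supset\bigcup_{0\le j<N_i}T^jK_i$ and $C_i\ge1$ with $\cN_{V_i}(f,n,\delta)\le C_ie^{bn}$ for all $n$. Apply Lemma \ref{le:blocks} to this compact union, to $V_i$ and to $f$, at scale $\sigma$. We obtain $U_i$ and sets $B_{i,n}$. We require the block lengths $n$ to exceed $M(1+\log C_i)$ and all earlier block lengths, and we require
\[
E_i=U_i\setminus\bigcup_nB_{i,n}
\]
to have capacity less than $2^{-i}/M$. Choose $m_i$ so that these block lengths are at most $m_i/M$, and so that every orbit segment of length $m\ge m_i$ visits $E_i$ at most $2^{-i}m/M$ times.

Next we define a compact set $L_i$ and a radius $e_i>0$, and we write $L_i(t)=\{x:d(x,L_i)<te_i\}$. Put
\[
L_i=K_i\setminus\bigcup_{i'<i}\ \bigcup_{0\le j\le m_i}T^jL_{i'}(1-2^{-i}).
\]
Since $T$ is a homeomorphism, $L_i$ is compact and misses the closed sets $T^j\overline{L_{i'}(1-2^{1-i})}$, for $i'<i$ and $0\le j\le m_i$. Take $e_i$ so small that $L_i(3)$ also misses them, that $L_i(3)\subset A_{N_i}$, and that $T^jL_i(3)\subset U_i$ for $0\le j<N_i$.

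The open sets $T^jL_i(t)$, with $j\ge0$ and $t<1$, cover $X$. It therefore suffices to count the words of the points in a set
\[
A=L_{i_0}(t),\qquad t<1.
\]
For all large $i$, the orbits from $A$ avoid $L_i(3)$ up to time $m_i$. So, when $m$ is large,
\begin{equation}\label{eq:mask}
x\in A,\quad 0\le j<m,\quad T^jx\in L_i(3)\quad\Longrightarrow\quad m_i\le m.
\end{equation}

\noindent\emph{Step 2: the map $g$.}
For $r\ge1$ take Lipschitz functions $\psi_r,\phi_r\colon X\to[0,1]$ as follows. The function $\psi_r$ is $1$ on $\bigcup_{i<r}L_i(1+2^{-r})$ and $0$ outside $\bigcup_{i<r}L_i(1+2^{1-r})$. The function $\phi_r$ is $1$ on $L_r(2)$ and $0$ outside $L_r(3)$. Define the regular functions
\begin{gather*}
c_r(x)=\max_{0\le j<N_r}\bigl(N_r\psi_r(T^{-j}x)-j\bigr),\qquad w_r=\min\{1,c_r\},\\
\chi_r(x)=\min\Bigl\{1,\ 2\max_{0\le j<N_r}\bigl(\phi_r(T^{-j}x)-j/N_r\bigr)\Bigr\}.
\end{gather*}
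Extend $Q_i$ to real indices by linear interpolation. Define self-maps $\Pi_r=\Pi_r(x)$ of $[0,1]^k$, and the map $g$, by
\[
\Pi_r=w_rQ_{-c_r}+(1-w_r)\bigl(\chi_r\,\mathrm{id}+(1-\chi_r)\Pi_{r+1}\bigr),
\qquad g(x)=\Pi_1(x)(f(x)).
\]
Note that
\begin{equation}\label{eq:start}
w_r(T^jx)=1\quad\text{if }x\in A,\ r>i_0,\ 0\le j<N_r.
\end{equation}
Hence the recursion terminates in a neighbourhood of each point, and $g$ is continuous. Each $\Pi_1(x)$ is a convex combination of the identity and the $Q_i$. So it is $\Lambda$-Lipschitz, and $\|g-f\|\le\eps$.

If $\psi_r(x)=0$, then $c_r(x)=\max\{0,c_r(T^{-1}x)-1\}$. If $\psi_r(x)>0$, then $\psi_{r-1}(x)=1$ or $\phi_{r-1}(x)=1$, and therefore
\begin{equation}\label{eq:hidden}
w_{r-1}(T^jx)=1\ \text{ or }\ \chi_{r-1}(T^jx)=1\qquad(0\le j\le N_{r-1}/2).
\end{equation}
At these times $\Pi_r$ has no influence on $\Pi_1$.

\medskip\noindent\emph{Step 3: recording the clocks.}
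Fix $x\in A$ and a large $m$. By \eqref{eq:start}, only the indices $r$ with $N_{r-1}<m$ matter before time $m$, and we consider only these. Let $J_r$ be the set of $j\in[0,m)$ such that $\psi_r$ vanishes along the orbit at all times in $[j-N_{r-1}/2,j]$. It is a union of at most $3m/N_{r-1}$ maximal intervals. On each of them, $c_r(T^jx)=\max\{0,\mathrm{const}-j\}$.

Given a precision $\tau\in(0,1/2)$, the \emph{$r$-th record} has two parts. The first gives the endpoints of these intervals, with the initial values of $c_r$ rounded up to multiples of $1/\lceil2^r/\tau\rceil$. In particular it determines $\lceil c_r\rceil$ on $J_r$. The second is a $2^{-r}\tau$-cell for the word of $\chi_r$. This function decreases by at most $2/N_r\le1/N_{r-1}$ at each step. By \eqref{eq:marks} and Lemma \ref{le:slow}, the $r$-th record takes at most $e^{m\kappa_r(\tau)}$ values, where
\begin{equation}\label{eq:kappa}
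\kappa_r(\tau)=C\,\frac{\log(N_r/\tau)}{N_{r-1}}+3\sqrt{\frac{2^r}{\tau N_{r-1}}}
\end{equation}
and $C$ is an absolute constant. The second term is omitted when $K_r=\emptyset$.

At a time $j\notin J_r$, we may replace $\Pi_r$ by the identity, by \eqref{eq:hidden}. Changing $c_r$ and $\chi_r$ by at most $\theta$ changes $\Pi_1$ by at most $3\theta$. Hence, if two points of $A$ have the same $r$-th record for every $r$, their maps $\Pi_1$ differ by at most $3\tau$ at every time $j<m$.

\medskip\noindent\emph{Step 4: the entropy of $g$.}
In this step $o(1)$ refers to $M\to\infty$. It is uniform in $A$ and in the choices of Step 1. First record the clocks with precision $\sigma$, at cost $\sum_r\kappa_r(\sigma)=o(1)$.

Next parse the orbit up to time $m$, using all the $B_{i,n}$ with $m_i\le m$. The last block ends before $m+m/M$. Record the endpoints of the blocks, a $\sigma$-cell of $f$ on each block, and a $\delta$-cell of $f$ on each gap. The length $n$ of a block determines its index $i$. The following gap begins in $V_i$, and $C_i\le e^{n/M}$. The initial gap begins in $V_{i_0}$. So this costs $b+o(1)$. It determines a word $y$ within $\delta$ of the $f$-word of $x$.

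Call a time $j<m$ \emph{near} if $T^vx\in L_i(3)$ for some $i$ and some $v\ge0$ with $0\le j-v<N_i$. Otherwise call it \emph{far}. The near times form at most $1+m/M$ intervals, which we record. At a near time inside a block, the records determine $g$ up to $3\sigma+\Lambda\sigma\le4\delta'$. By \eqref{eq:mask}, a near time outside the blocks is a visit to some $E_i$ with $m_i\le m$. There are at most $m/M$ of these, and we declare them \emph{exceptional}.

Let $j$ be far, so that $j\ge N_{i_0}$. If $\chi_r(T^jx)>0$, the visit responsible for this occurs at a negative time. Then $j<N_r$ and $r>i_0$, so $w_r(T^jx)=1$ by \eqref{eq:start}. Call the least $r$ with $c_r(T^jx)>0$ the \emph{active} index at $j$. For all $r'<r$ we then have $w_{r'}=\chi_{r'}=0$ at time $j$. By \eqref{eq:hidden}, $j\in J_{r'}$ for all $r'\le r$. Thus the clock records determine $r$ and $\lceil c_r(T^jx)\rceil$, and they determine $c_r(T^jx)$ up to $\sigma$. Moreover,
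\begin{equation}\label{eq:active}
g(T^jx)=Q_{-c_r(T^jx)}(f(T^jx)),
\end{equation}
unless $c_r(T^jx)<1$. The latter happens at most once in each interval of $J_r$. We declare these $O(m/M)$ times exceptional.

Cut $[0,m)$ into \emph{excursions}, starting a new one at each visit to $\bigcup_iL_i(2)$. Consider an excursion $[v,v+D)$ which begins in $L_i(2)$ and contains a far time. Then $D>N_i$, so $T^vx\in A_D$. There are at most $m/M$ such excursions, and we record their endpoints. Along the excursion, every clock satisfies
\begin{equation}\label{eq:exact}
c_r(T^{v+j}x)=\max\{0,c_r(T^vx)-j\}.
\end{equation}
Define $p\ge1$ by $N_p\le D<N_{p+1}$. Indices $r<p$ can be active only during the first $N_{p-1}\le D/M$ times, which we declare exceptional.

Suppose that two indices $r'>r\ge p+3$ are active at far times of the excursion. By \eqref{eq:exact}, $r$ is active first, and $c_r$ then reaches $0$ within the excursion, without the time leaving $J_r$. Each interval of $J_r$ accounts for at most one such excursion, and its length is less than $N_{r-2}$. The total length of these excursions is at most
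\[
\sum_{r\ge4}\frac{3m}{N_{r-1}}N_{r-2}=O(m/M).
\]
We declare all their times exceptional.

In each excursion, at most four indices are active at the remaining far times: $p$, $p+1$, $p+2$ and one more. By \eqref{eq:active} and \eqref{eq:exact}, each of them involves just two words of the form $(Q_{q+j}f(T^{v+j}x))_{j<D}$ with $q\in\Z$. Record the corrections which Lemma \ref{le:stairs} provides for these words. This costs $8\eta$ and determines $g$ up to $2\delta'+\sigma$ at those times. Finally, record the $O(m/M)$ exceptional times, with the value of $g$ up to $\delta'$ at each.

By \eqref{eq:marks}, the total cost is $b+8\eta+o(1)$. For large $M$, therefore, $\Hloc(g,4\delta')\le b+9\eta$.

\medskip\noindent\emph{Step 5: thinness.}
The map $F_i=(f,c_1,\chi_1,\dots,c_i,\chi_i)$ is regular for $d$, and it depends only on the choices with index at most $i$. In Step 3, replace the first $i$ records by a $2^{-i}\tau/\Lambda$-cell of $F_i$. This gives
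\[
\Hloc(g,4\tau)\le\Hloc(F_i,2^{-i}\tau/\Lambda)+\sum_{r>i}\kappa_r(\tau).
\]
After treating a non-empty $K_i$, use thinness and \eqref{eq:regular} to choose $\tau_i<2^{-i}$ with
\[
\Hloc(d,\tau_i)+\Hloc(F_i,2^{-i}\tau_i/\Lambda)\le\tfrac1i\log(1/\tau_i).
\]
The requirement announced in Step 1 is that the next non-empty set get an index $i'$ with $\sum_{r\ge i'}3\sqrt{2^r/(\tau_iN_{r-1})}\le1$. By \eqref{eq:kappa}, the ratio of $\sum_{r>i}\kappa_r(\tau_i)$ to $\log(1/\tau_i)$ then tends to $0$. Hence the distance
\[
d'(x,y)=\max\{d(x,y),\|g(x)-g(y)\|\}
\]
satisfies $\Hloc(d',4\tau_i)/\log(1/\tau_i)\to0$. So $d'$ is thin, and $g$ is regular for it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We work in the global case for (A) and in the local case for (B). There is a thin distance; for (B) this uses Lemma \ref{le:local}. By Lemmas \ref{le:easy} and \ref{le:local}, it suffices to find, for each real $a>\bar h$, a distance $d^*$ with $H_*(d^*,s)\le a$ for all $s$.

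Choose compact sets $K_k$ and open sets $W_k\supset K_k$, $k\ge1$, such that every point $x$ and neighbourhood $W$ of $x$ admit a $k$ with $x\in K_k\subset W_k\subset W$. They are obtained by intersecting the members of a countable compact cover with the closures of the members of a countable base. Fix $\bar h<b_1<b_2<\dots<a$ with $b_{k+1}-b_k<1$. Put $\eps_k=2^{-k-2}$ and $\eta_k=(b_{k+1}-b_k)/10$. Let $\delta_k\le\eps_k$ be given by Lemma \ref{le:stairs} for $k,b_k,\eps_k,\eta_k$.

We construct maps $G_k\colon X\to[0,1]^k$, each regular for a thin distance, with
\[
H_*(G_k,\delta_{k+1})<b_{k+1}.
\]
The map $G_0$ is constant. Given $G_{k-1}$, Lemma \ref{le:bump} provides $f_k$, equal to $1$ on $K_k$ and to $0$ outside $W_k$, with $H_*((G_{k-1},f_k),\delta_k)<b_k$. Proposition \ref{pr:refine}, with $4\delta'=\delta_{k+1}$, then provides $G_k$ within $\eps_k$ of $(G_{k-1},f_k)$.

The $i$-th coordinate of $G_k$ converges uniformly to a continuous $g_i$, and $\|g_i-f_i\|\le1/4$. Put
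\[
d^*(x,y)=\sup_i2^{-i}|g_i(x)-g_i(y)|.
\]
This pseudometric is continuous. If $x\in K_i$ and $d^*(x,y)<2^{-i-1}$, then $y\in W_i$. So $d^*$ is a compatible distance.

The map $(g_1,\dots,g_k)$ is within $\sum_{l>k}\eps_l=\eps_k$ of $G_k$. Given $s>0$, choose $k$ with $2^{-k}\le s$. Then also $\delta_{k+1}+2\eps_k\le s$, and therefore
\[
H_*(d^*,s)\le H_*(G_k,\delta_{k+1})<a.\qedhere
\]
\end{proof}

The hypothesis of (A) passes to subsystems, although local compactness does not.

\begin{corollary}
Let $S$ be a continuous map of a locally compact separable metrizable space, with $h(S)<\infty$. Then \eqref{eq:vp} holds for the restriction of $S$ to every non-empty forward invariant $F_\sigma$ subset.
\end{corollary}

\begin{proof}
By \cite{cp}, some distance has $h^d(S)=h(S)$. Restrict it to the subset, which is $\sigma$-compact, and apply (A).
\end{proof}

\section{Application: sharpness and zero-dimensional spaces}\label{sec:app}

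In dimension zero the finiteness hypothesis is unnecessary.

\begin{proposition}\label{pr:zero}
The equalities \eqref{eq:vp} hold for every continuous map of a zero-dimensional $\sigma$-compact metrizable space.
\end{proposition}

\begin{proof}
Let $(U_i)_{i\ge1}$ be a clopen base and $d(x,y)=\sup_ie^{-i^2}|1_{U_i}(x)-1_{U_i}(y)|$. Then $\Hgl(d,e^{-i^2})\le i\log2$, so $d$ is thin.
\end{proof}

The next proposition shows that the infinite alternative occurs, and that the infima may fail to be attained. Its first part adapts Lindenstrauss's observation \cite{l95} that the shift on $[0,1]^\Z$ has no non-trivial factor of finite entropy.

\begin{proposition}
Let $T$ be the shift on the $\sigma$-compact space $X$ of finitely supported sequences in $I^\Z$, with the product topology, where $I=[0,1]$ or $I=\{0,1\}$. Then $\sup_\mu h_\mu(T)=0$.
\begin{enumerate}
\item If $I=[0,1]$, then $h_d(T)=\infty$ for every $d$.
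\item If $I=\{0,1\}$, then $\inf_dh^d(T)=0$, but $h_d(T)>0$ for every $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every orbit converges to $0$, so the only invariant probability is the point mass there. Let $u$ be the sequence with $1$ at the origin and $0$ elsewhere. Given $d$, put $c=d(u,0)$. There is $N$ such that $d(x,0)<c/3$ if $x$ agrees with $0$ on $(-N,N)$, and $d(x,0)>2c/3$ if $x$ agrees with $u$ there. Let $D_n$ be the set of sequences supported on $\{iN:n\le i<2n\}$. The set $K=\bigcup_nD_n$ is compact.

If $I=\{0,1\}$, the $2^n$ points of $D_n$ are $c/3$-separated for $d_{2nN}$. Hence $h_d(T)\ge(\log2)/(2N)$, and Proposition \ref{pr:zero} gives the rest of item 2.

If $I=[0,1]$, the Poincar\'e--Miranda theorem shows that the image of the cube $D_n$ under $x\mapsto(d(T^{iN}x,0))_{n\le i<2n}$ contains $[c/3,2c/3]^n$. For each $q$, the cube thus contains $q^n$ points which are $c/(3q)$-separated for $d_{2nN}$. So $h_d(T)\ge(\log q)/(2N)$ for all $q$.
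\end{proof}

Strict inequality in the variational principle was first exhibited in \cite{hkr}. We need an example which is zero-dimensional, Polish and of finite entropy. The one below was suggested by the failure of Prokhorov's tightness theorem on the rationals \cite{preiss}.

\begin{proposition}\label{pr:polish}
There is an invariant $G_\delta$ subset $X$ of the two-sided shift on four symbols which carries no invariant probability and satisfies
\[
\log2\le\inf_dh_d(T)\le\inf_dh^d(T)\le\log4.
\]
\end{proposition}

\begin{proof}
Call a position in a binary word or sequence \emph{$M$-deep} if it lies in a run of at least $M$ zeros. Let $\Omega=\{0,1\}^\Z$. Let $E$ be the set of non-zero $x\in\Omega$ such that, for each $M$, the $M$-deep positions have upper density at least $1/2$ in $\N$. This is an invariant $G_\delta$ set. An ergodic measure on $E$ would give positive probability to an infinite run of zeros, and so would be the point mass at $0\notin E$. Thus $X=E\times\Omega$ has no invariant probability. The usual distance gives the upper bound.

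Let $d$ be any distance on $X$. The function
\[
\Delta(x)=\min\{d((x,y),(x,y')):y_0\ne y'_0\}
\]
is positive and continuous on $E$. From now on, all words begin with $1$. A position of a word $w$ is \emph{settled} if $\Delta$ has a positive lower bound on the set of $x\in E$ which contain $w$ with that position at the origin. Let $\alpha(w)$ and $\zeta_M(w)$ be the proportions of settled and of $M$-deep positions in $w$. Under concatenation, the numbers of $M$-deep positions add up, and settled positions remain settled.

We first show that $h_d(T)\ge\alpha(w)\log2$. Let $u\in E$ have a single $1$, at the origin. Obtain $x_n\in E$ from $u$ by writing $n^2$ copies of $w$ from position $n$ onwards. The set $\{u,x_1,x_2,\dots\}\times\Omega$ is compact. For some $s>0$ independent of $n$, the fibre $\{x_n\}\times\Omega$ contains $2^{\alpha(w)n^2|w|}$ points which are $s$-separated within time $n+n^2|w|$. Here $|w|$ is the length of $w$. This gives the inequality.

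It remains to prove that $a=\sup_w\alpha(w)$ equals $1$. Suppose $a<1$. Regard $\alpha$ and the $\zeta_M$ as continuous functions on the compact closure $\mathcal C$ of the set of all vectors $(\alpha(w),\zeta_1(w),\zeta_2(w),\dots)$. The $\zeta_M$ decrease to an upper semicontinuous function $\zeta_\infty$. It takes the value $1$, as the words $10^n$ show. Put $c_i=8\cdot2^{-i}$. By compactness, we can choose $M_1<M_2<\cdots$ inductively so that $\Psi_k=\alpha+\sum_{i=1}^kc_i\zeta_{M_i}$ satisfies
\[
\max_{\mathcal C}(\Psi_k+c_k\zeta_{M_{k+1}})
\le\max_{\mathcal C}(\Psi_k+c_k\zeta_\infty)+2^{-k-4}c_{k+2}
\qquad(k\ge0).
\]
The continuous function $\Psi=\lim_k\Psi_k$ attains its maximum $P$ at some $\pi\in\mathcal C$, and $8\le P\le8+a$. Since $\sum_{i>k}c_i=c_k$,
\[
\Psi_k+c_k\zeta_\infty\le\Psi,\qquad
\Psi_k+c_k\zeta_{M_{k+1}}\ge\Psi+c_{k+2}(\zeta_{M_{k+1}}-\zeta_{M_{k+2}}).
\]
Hence $\zeta_{M_{k+1}}(\pi)-\zeta_{M_{k+2}}(\pi)\le2^{-k-4}$. Also $8\le P\le1+8\zeta_{M_1}(\pi)$. Together these give $\zeta_\infty(\pi)\ge3/4$.

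As $P<9$, there is a word $B_0=10^n$ with
\[
\theta=1+\sum_{i\ge1}c_i\zeta_{M_i}(B_0)-P>0.
\]
Approximating $\pi$, choose words $D_i$ with $\zeta_i(D_i)\ge2/3$ and $\Psi(D_i)\ge P-16^{-i}\theta$. Let $B_i$ consist of $|D_i|$ copies of $B_{i-1}$ followed by $3|B_{i-1}|$ copies of $D_i$. In this decomposition of $B_k$, the copies of $B_0$ fill a proportion $4^{-k}$, and those of $D_i$ fill a proportion $3\cdot4^{i-k-1}$.

We claim that, for some $k$, all positions of the copies of $B_0$ in the middle third of $B_kB_kB_k$ are settled. Otherwise, for each $k$, place this word with an unsettled position of that kind at the origin. Along a subsequence, the words converge to some $x\in\Omega$, and for each $i$ the location of the copy of $B_i$ containing the origin stabilizes. The last three quarters of this copy lie to the right of the origin. So at least half of the positions from the origin to its end are $i$-deep. Therefore $x\in E$, and $\Delta$ has a positive lower bound on a cylinder around $x$. The chosen positions are then settled for large $k$ in the subsequence, which proves the claim.

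For this $k$, the concatenations $B_k^n$ of $n$ copies of $B_k$ satisfy
\[
\liminf_{n\to\infty}\Psi(B_k^n)-P
\ge4^{-k}\theta\Bigl(1-\sum_{i\ge1}3\cdot4^{i-1}16^{-i}\Bigr)>0.
\]
This contradicts the definition of $P$.
\end{proof}

Among zero-dimensional analytic spaces, we can now identify those on which the variational principle always holds.

\begin{corollary}
Let $X$ be a non-empty zero-dimensional analytic subset of a Polish space. Then $\sup_\mu h_\mu(T)=\inf_dh_d(T)$ for every continuous $T\colon X\to X$ if and only if $X$ is $\sigma$-compact.
\end{corollary}

\begin{proof}
One direction is Proposition \ref{pr:zero}. For the other we use three classical facts \cite[21.18, 7.8 and 7.3]{kechris}. An analytic space which is not $\sigma$-compact contains a closed copy of $\N^\N$. Every zero-dimensional Polish space is homeomorphic to a closed subset of $\N^\N$. Every non-empty closed subset of a zero-dimensional separable metrizable space is a retract.

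So, if $X$ is not $\sigma$-compact, there is a retraction $r$ of $X$ onto a closed copy of the system $(X_0,T_0)$ of Proposition \ref{pr:polish}. The map $T=T_0\circ r$ has image $X_0$ and agrees there with $T_0$. It has no invariant probability, and $h_d(T)\ge\log2$ for every $d$.
\end{proof}

\end{document}
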